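\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that words have bounded width in $\SL(n,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Avni and Meiri on word width in $\SL_n(\Z)$, with better constants. For $n\ge 3$, every word has width at most $26n+248$, and a given word has width at most $48$ once $n$ is large. The deepest result we quote is Dirichlet's theorem on primes in arithmetic progressions.
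\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\ldots,x_d)$ be a word, that is, an element of the free group $F_d$. Substituting elements of a group $\Gamma$ for the letters gives a map $\Gamma^d\to\Gamma$, and we write $w(\Gamma)$ for the set consisting of the values of this map and their inverses. For $X\subseteq\Gamma$, let $X^j$ be the set of products of at most $j$ elements of $X$. The width of $w$ in $\Gamma$ is the least $j$ for which $w(\Gamma)^j=\langle w(\Gamma)\rangle$. A general reference is \cite{Seg}.

By the work of Larsen, Shalev and Tiep \cite{LS,LST}, a given word has width at most two in all sufficiently large non-abelian finite simple groups. For $\SL_n(\Z)$, Dennis and Vaserstein \cite{DV} deduced from the bounded generation theorem of Carter and Keller \cite{CK} that the commutator has width at most six when $n$ is large. Arbitrary words were treated by Avni and Meiri \cite{AM}, and we reprove their three theorems on word width. The first is \cite[Theorem 1.1]{AM}, with $48$ in place of $87$.

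\begin{theorem}\label{thm:fix.w}
For each non-trivial word $w$ there is an integer $n_w$ such that $w(\SL_n(\Z))^{48}=\SL_n(\Z)$ whenever $n\ge n_w$.
\end{theorem}

The second is \cite[Theorem 1.2]{AM}, with an explicit constant.

\begin{theorem}\label{thm:fix.n}
If $n\ge3$, then every word has width at most $26n+248$ in $\SL_n(\Z)$.
\end{theorem}

\begin{remark}
Linear growth in $n$ cannot be avoided. By \cite[Theorem 3]{KN}, some word takes on $\SL_n(\F_3)$ exactly the identity and the transvections as values. These generate $\SL_n(\F_3)$, and a matrix without eigenvalue $1$ is not a product of fewer than $n$ of them. So this word has width at least $n$ in $\SL_n(\Z)$.
\end{remark}

Let $\SL_n(\Z;q)$ be the group of matrices in $\SL_n(\Z)$ that are congruent to $1$ modulo $q$. The third result is \cite[Theorem 1.4]{AM}, where the first constant is unspecified and the second is $80$.

\begin{theorem}\label{thm:congruence}
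For each non-trivial word $w$ there is an integer $q\ge1$ such that $\SL_n(\Z;q)\subseteq w(\SL_n(\Z))^{104}$ for all $n\ge3$, and $\SL_n(\Z;q)\subseteq w(\SL_n(\Z))^{48}$ for all $n\ge37$.
\end{theorem}

The proofs in \cite{AM} use the Carter--Keller--Paige theorem \cite{WM} with an ultrapower argument, the results of Mennicke and Tits on congruence subgroups, the theorems of Larsen--Shalev and Liebeck--Shalev on finite simple groups, and a $p$-adic open mapping theorem. Gvozdevsky \cite{G2} extended Theorem \ref{thm:fix.n} to Chevalley groups and simplified the $p$-adic part by means of the classification of normal subgroups. His proof still relies on Carter--Keller--Paige, on ultraproducts, and on the solution of the congruence subgroup problem.

We assume none of these results. Apart from elementary algebra, we use Dirichlet's theorem (a residue class prime to its modulus contains infinitely many primes), quadratic reciprocity, the surjectivity of $\SL_n(\Z)\to\SL_n(\Z/M\Z)$, and the ping-pong construction of Schottky groups.

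Here is an outline. Throughout, conjugation is by $\GL_n(\Z)$; it preserves $w(\SL_n(\Z))$. Let $U_n(\Z;q)$ be the group of upper unitriangular matrices in $\SL_n(\Z;q)$. We call the conjugates of its elements \emph{$q$-unipotent}. The conjugates of the elementary matrices $e_{1,2}(a)$ with $q\mid a$ are called \emph{$q$-transvections}. In \S\ref{sec:generation} we prove:

\begin{theorem}\label{thm:generation}
Let $n\ge3$ and $q\ge1$. Each element of $\SL_n(\Z;q)$ is a product of three $q$-unipotent elements and $34$ $q$-transvections. If $n\ge37$, it is also a product of four $q$-unipotent elements.
\end{theorem}

It remains to produce $q$-unipotent elements from word values, for the right $q$. In \S\ref{sec:large} we show that, for large $n$, one can take $q=|\det(t-1)|$, where $t$ is any value of $w$ in some $\SL_k(\Z)$ without eigenvalue $1$. We then find a value satisfying $t^2-t+1=0$, and this gives $q=1$. In \S\ref{sec:fixed}, where $n$ is fixed, we take the largest $q$ modulo which all values are scalar, and we show that two values already determine it. Thus we reach the correct level at once, whereas \cite{AM,G2} first obtain some congruence subgroup and then study the quotient by it. This is the main simplification.

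Several steps adapt known arguments. Proposition \ref{prop:SL2} was proved, with a larger constant, in \cite[Corollary 3.3]{G1}. Our proof keeps the idea of Carter and Keller \cite{CK} of splitting a matrix into two of its powers. It also uses a form of Vaserstein's comparison of $1+AB$ with $1+BA$ \cite{Va}, close to Nica's swindle lemma \cite[Lemma 4]{Ni}. The difference is that we do not bound the two powers separately. We compare both with powers of one companion matrix, and these cancel. The passage from $\SL_3$ to $\SL_n$ is a relative version of the method of \cite{DV}, and the superdiagonal argument in Lemma \ref{lem:unipotent} is taken from \cite[\S3]{AM}. Lemma \ref{lem:entry} is a classical double commutator computation; see \cite{Br,Pr}, and \cite{G2} for its use in bounding word width.

\section{Proof of Theorem \ref{thm:generation}}\label{sec:generation}

We write $[g,h]=ghg^{-1}h^{-1}$. For $m\le n$, we regard $\SL_m(\Z)$ as the upper left corner of $\SL_n(\Z)$. An integer vector is primitive if its entries have greatest common divisor $1$. If $x$ is a primitive column and $y$ is a primitive row with $yx=0$, then $1+axy$ is conjugate to $e_{1,2}(a)$: extend $x$ to a basis of $\ker y$, and add a vector on which $y$ is $1$. Hence the $q$-transvections are the matrices $1+xy$, where $x$ and $y$ are integral, $yx=0$, and $xy\equiv0\pmod q$. The integer $q\ge1$ is fixed in this section.

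\begin{definition}
Let $T$ be the set of $q$-transvections in $\SL_3(\Z)$. For $g,h\in\SL_3(\Z)$, let $\rho(g,h)$ be the least $j$ such that $g^{-1}h\in T^j$, or $\infty$ if there is no such $j$.
\end{definition}

The set $T$ is symmetric and conjugation invariant. So $\rho$ is a metric, with $\infty$ allowed, that is invariant under conjugation and under left and right multiplication. In particular, $\rho(gg',hh')\le\rho(g,h)+\rho(g',h')$. Let $\pi_{i,j}$ denote the permutation matrix of the transposition $(i\ j)$.

\begin{lemma}\label{lem:conj}
Let $g\in\SL_2(\Z;q)$, and put $f(\gamma)=\rho(g,\gamma g\gamma^{-1})$ for $\gamma\in\GL_3(\Z)$. Then, for all $s\in\Z$,
\[
f(e_{1,3}(s))\le1,\qquad f(e_{2,1}(s))\le4,\qquad f(\pi_{1,3})\le3,\qquad f(\pi_{1,2})\le9.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be $e_{i,3}(s)$ or $e_{3,i}(s)$, with $i\in\{1,2\}$. Then $[g^{-1},\gamma]$ is congruent to $1$ modulo $q$, and it differs from $1$ only in the off-diagonal part of the last column or of the last row. Hence $f(\gamma)\le1$. Also, $f(\gamma\gamma')\le f(\gamma)+f(\gamma')$, and $f$ vanishes at $\diag(1,1,-1)$. Now use $e_{2,1}(s)=[e_{2,3}(s),e_{3,1}(1)]$ and
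\[
\pi_{i,3}=e_{i,3}(-1)e_{3,i}(1)e_{i,3}(-1)\diag(1,1,-1),\qquad \pi_{1,2}=\pi_{1,3}\pi_{2,3}\pi_{1,3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:move}
Let $m\in\Z$ and $x,y,z\in q\Z$, and suppose that
\[
G=\begin{pmatrix}1+mx&my\\ z&d\end{pmatrix},\qquad
G'=\begin{pmatrix}1+mx&y\\ mz&d\end{pmatrix}
\]
belong to $\SL_2(\Z;q)$. Then $\rho(G,G')\le6$.
\end{lemma}

\begin{proof}
Put $e=e_{1,3}(m)$, $\pi=\pi_{1,3}$ and
$M=\left(\begin{smallmatrix}1&0&-m\\ z&d&0\\ x&y&1\end{smallmatrix}\right)$. Then
\[
eM=G\begin{pmatrix}1&0&0\\0&1&0\\x&y&1\end{pmatrix},\qquad
Me=\begin{pmatrix}1&0&0\\z&1&0\\x&0&1\end{pmatrix}\pi G'\pi,
\]
and both triangular factors lie in $T$. By these identities and Lemma \ref{lem:conj}, the distances between consecutive terms of $G,\ e^{-1}Ge,\ Me,\ \pi G'\pi,\ G'$ are at most $1,1,1,3$.
\end{proof}

The trace $\tau$ of an element of $\SL_2(\Z;q)$ is congruent to $2$ modulo $q^2$. For such $\tau$, put
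\[
h_\tau=\begin{pmatrix}1&q\\ (\tau-2)/q&\tau-1\end{pmatrix}
=e_{2,1}\bigl((\tau-2)/q\bigr)\,e_{1,2}(q)\in T^2.
\]

\begin{lemma}\label{lem:power}
Let $g=\left(\begin{smallmatrix}a&qb\\ qc&d\end{smallmatrix}\right)\in\SL_2(\Z;q)$ have trace $\tau$, and assume $b\neq0$. If $k\in\Z$ and $a^k\equiv1\pmod{qb}$, then $\rho(g^k,h_\tau^k)\le10$.
\end{lemma}

\begin{proof}
Let $g'=\left(\begin{smallmatrix}a&q\\ qbc&d\end{smallmatrix}\right)=\diag(b,1)^{-1}g\diag(b,1)$. Both $g^k$ and $g'^k$ lie in $\SL_2(\Z;q)$, so
\[
g^k=\begin{pmatrix}A&by\\ z&D\end{pmatrix},\qquad
g'^k=\begin{pmatrix}A&y\\ bz&D\end{pmatrix},\qquad y,z\in q\Z.
\]
Since $g$ is triangular modulo $qb$, we have $A\equiv a^k\equiv1\pmod{qb}$. Lemma \ref{lem:move}, with $m=b$, gives $\rho(g^k,g'^k)\le6$. The conjugate of $g'$ by $e_{2,1}((a-1)/q)$ has first row $(1,q)$ and trace $\tau$, so it is $h_\tau$. Thus $\rho(g'^k,h_\tau^k)\le4$ by Lemma \ref{lem:conj}.
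\end{proof}

\begin{proposition}\label{prop:SL2}
$\SL_2(\Z;q)\subseteq T^{34}$.
\end{proposition}

\begin{proof}
Let $g=\left(\begin{smallmatrix}a&qb\\ qc&d\end{smallmatrix}\right)\in\SL_2(\Z;q)$. Multiplying $g$ by an element of $T$, namely $e_{1,2}(qs)$ on the right or $e_{2,1}(qs)$ on the left, we can add any multiple of $a$ to one of $b,c$, keeping $a$ and the other one fixed. Conjugating by $e_{2,1}(s)$, we can add any multiple of $qb$ to $a$, keeping $b$ and $\rho(g,1)$ fixed. We use three multiplications and one conjugation to make the orders of $a$ modulo $qb$ and modulo $qc$ coprime.

\smallskip
\noindent\textbf{Step A.} Since $\gcd(a,b)=1$, one multiplication makes $b$ odd. The class of $a$ modulo $qb$ then contains an integer $a'\equiv1\pmod{4q}$, and $a'$ is prime to $4qb$. By Dirichlet's theorem there is a prime $r\equiv-a'\pmod{4qb}$. After a conjugation, $a=-r$, where $r\equiv3\pmod4$. Both $b$ and $c$ are now prime to $r$.

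\smallskip
\noindent\textbf{Step B.} As $-1$ is not a square modulo $r$, there is a sign $\varepsilon$ for which $\varepsilon b$ is a square modulo $r$. Choose a prime $p>q$ with $p\equiv\varepsilon b\pmod r$ and $p\equiv3\pmod 4$, and replace $b$ by $\varepsilon p$. Quadratic reciprocity gives $\bigl(\frac{-r}{p}\bigr)=\bigl(\frac pr\bigr)=1$. So the order of $a$ modulo $qb$ divides the odd number $k_0=(p-1)/2$.

\smallskip
\noindent\textbf{Step C.} Take a sign $\varepsilon'$ with $\varepsilon'c\not\equiv1\pmod r$. Choose a prime $p'>q$ that is congruent to $\varepsilon'c$ modulo $r$, and to $-1$ modulo each prime divisor of $k_0$ other than $r$. Replace $c$ by $\varepsilon'p'$. The order of $a$ modulo $qc$ divides $p'-1$, which is prime to $k_0$.

\smallskip
For the new matrix $g$, of trace $\tau$, there are integers $k,l$ with $k+l=1$, $a^k\equiv1\pmod{qb}$ and $a^l\equiv1\pmod{qc}$. Lemma \ref{lem:power} gives $\rho(g^k,h_\tau^k)\le10$. Since $ad\equiv1\pmod{qc}$, it also applies, with exponent $l$, to $\pi_{1,2}g\pi_{1,2}=\left(\begin{smallmatrix}d&qc\\ qb&a\end{smallmatrix}\right)$, which has the same trace. Together with Lemma \ref{lem:conj}, this gives $\rho(g^l,h_\tau^l)\le19$. Therefore
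\[
\rho(g,1)\le\rho(g^kg^l,h_\tau^kh_\tau^l)+\rho(h_\tau,1)\le10+19+2=31.
\]
Adding the three multiplications, we get $34$.
\end{proof}

We turn to larger matrices. Abbreviate $U_m=U_m(\Z;q)$, and let $L_m$ be the group of \emph{all} lower unitriangular matrices in $\SL_m(\Z)$. In $\SL_{m+1}(\Z)$, consider the subgroups
\[
C_m=\left\{\begin{pmatrix}1&x\\0&1\end{pmatrix}\ \middle|\ x\in q\Z^m\right\},\qquad
R_m=\left\{\begin{pmatrix}1&0\\y&1\end{pmatrix}\ \middle|\ y\in\Z^m\right\}.
\]
Both are normalized by $\SL_m(\Z)$, and $U_{m+1}=C_mU_m$, $L_{m+1}=R_mL_m$.

\begin{lemma}\label{lem:step}
Let $m\ge2$.
\begin{enumerate}
\item $\SL_{m+1}(\Z;q)\subseteq C_mR_mC_m\SL_m(\Z;q)R_m$.
\item Every $q$-transvection of $\SL_m(\Z)$ lies in $C_mR_mC_mR_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(qx_1,\ldots,qx_m,z)$ be the last column of $g\in\SL_{m+1}(\Z;q)$. Left multiplication by $C_m$ adds arbitrary multiples of $z$ to the $x_i$, and in this way we can make $x$ primitive. Indeed, if $z=0$, it is primitive already. Otherwise, make $x_1\ne0$, and then add $sz$ to $x_2$, where $s$ is the product of the primes dividing $x_1$ but not $x_2$. Since $z\equiv1\pmod q$, left multiplication by an element of $R_m$ now turns $z$ into $1$. A further element of $C_m$ turns $x$ into $0$. The first $m$ rows have not changed modulo $q$, so the result lies in $\SL_m(\Z;q)R_m$.

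(2) If $x\in q\Z^m$, $y\in\Z^m$ and $yx=0$, then
$\left[\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)\right]=\left(\begin{smallmatrix}1+xy&0\\0&1\end{smallmatrix}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generation}]
The groups $C_m$ and $R_m$ can be moved past elements of $\SL_m(\Z)$. So the two parts of Lemma \ref{lem:step} give, by induction on $n$ and on $j$ respectively,
\[
\SL_n(\Z;q)\subseteq U_nL_nU_n\SL_2(\Z;q)L_n,\qquad
T^j\subseteq U_{j+3}L_{j+3}U_{j+3}L_{j+3}.
\]
By the first inclusion and Proposition \ref{prop:SL2}, any $g\in\SL_n(\Z;q)$ has the form
\[
g=u_1l_1u_2hl_2=u_1\cdot l_1u_2l_1^{-1}\cdot l_1hl_1^{-1}\cdot l_1l_2,
\qquad u_i\in U_n,\quad l_i\in L_n,\quad h\in T^{34}.
\]
The first three factors on the right are congruent to $1$ modulo $q$, and hence so is $l_1l_2$. Reversing the order of the coordinates shows that $l_1l_2$ is $q$-unipotent. This proves the first assertion. If $n\ge37$, then $h\in U_nL_nU_nL_n$ by the second inclusion. So, with new $u_i\in U_n$ and $l_i\in L_n$,
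\[
g=u_1l_1u_2l_2u_3l_3=u_1\cdot l_1u_2l_1^{-1}\cdot(l_1l_2)u_3(l_1l_2)^{-1}\cdot l_1l_2l_3,
\]
and all four factors are $q$-unipotent, for the same reason.
\end{proof}

\section{Proof of Theorems \ref{thm:fix.w} and \ref{thm:congruence}}\label{sec:large}

In this section, $w$ is a non-trivial word and $X=w(\SL_n(\Z))$.

\begin{lemma}\label{lem:unipotent}
Let $k\ge2$ and $t\in w(\SL_k(\Z))$, and suppose that $q=|\det(t-1)|$ is non-zero. If $n\ge3(k-1)$, then every $q$-transvection of $\SL_n(\Z)$ lies in $X^2$, and every $q$-unipotent element lies in $X^{12}$.
\end{lemma}

\begin{proof}
Let $I\subseteq\{1,\ldots,n\}$ have size divisible by $k$, and let $N$ be a matrix with entries in $q\Z$ that vanishes outside $I\times I^c$. We claim that $1+N\in X^2$. After permuting coordinates, $1+N=\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$, with upper left block of size $|I|$. Let $s=\diag(t,\ldots,t)$ have this size. Then $\diag(s,1)\in X$, the matrix $(s-1)^{-1}B$ is integral, and
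\[
\begin{pmatrix}1&B\\0&1\end{pmatrix}=
\left[\begin{pmatrix}s&0\\0&1\end{pmatrix},\begin{pmatrix}1&(s-1)^{-1}B\\0&1\end{pmatrix}\right]\in X^2.
\]

Fix $j$ modulo $3$. The claim applies to any $N\equiv0\pmod q$ supported on the positions $(i,i+1)$ with $i\equiv j\pmod3$. Indeed, let $I$ consist of these indices $i$, together with enough indices congruent to $j+2$ to make its size divisible by $k$. At most $k-1$ extra indices are needed, and at least $\lfloor n/3\rfloor\ge k-1$ are available. In particular, all $q$-transvections lie in $X^2$. Superdiagonals add when unitriangular matrices are multiplied. So, using the three values of $j$, we see that every vector in $q\Z^{n-1}$ is the superdiagonal of an element of $X^6\cap U_n(\Z;q)$.

If $1+qN\in U_n(\Z;q)$ has superdiagonal $(q,\ldots,q)$, then $N^{n-1}e_n,\ldots,Ne_n,e_n$ is a basis of $\Z^n$, and in this basis $N$ is a Jordan block. Thus all such elements are conjugate, and so they all lie in $X^6$. Finally, given $u\in U_n(\Z;q)$, choose $v\in X^6\cap U_n(\Z;q)$ such that $v^{-1}u$ has superdiagonal $(q,\ldots,q)$. Then $u=v\cdot v^{-1}u\in X^{12}$.
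\end{proof}

Since $3\cdot12+34\cdot2=104$ and $4\cdot12=48$, Theorem \ref{thm:generation} yields:

\begin{corollary}\label{cor:level}
Under the assumptions of Lemma \ref{lem:unipotent}, $\SL_n(\Z;q)\subseteq X^{104}$. If also $n\ge37$, then $\SL_n(\Z;q)\subseteq X^{48}$.\qed
\end{corollary}

\begin{lemma}\label{lem:values}\leavevmode
\begin{enumerate}
\item There is $t\in w(\SL_2(\Z))$ with $|\tr t|>2$.
\item For some $k\ge2$, there is $t'\in w(\SL_k(\Z))$ with $\det(t'-1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $d$ hyperbolic elements of $\SL_2(\Z)$, no two of which share a fixed point on the projective line; for instance, conjugate $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ by powers of $e_{1,2}(1)$. By ping-pong, any sufficiently high powers $\gamma_1,\ldots,\gamma_d$ of these elements freely generate a Schottky group, in which every non-trivial element is hyperbolic. Choose the powers in $\SL_2(\Z;6)$, and let $t=w(\gamma_1,\ldots,\gamma_d)$.

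(2) Write this matrix as $t=1+mY$, where $m>0$ and the entries of $Y$ have greatest common divisor $1$. Then $6\mid m$. Modulo $6m$, we have $t^j\equiv1+jmY$ for all $j$, and $\gamma t\gamma^{-1}\equiv t$ for all $\gamma\in\SL_2(\Z;6)$. So the image $z$ of $t$ in the finite group
\[
P=\SL_2(\Z;6)/\SL_2(\Z;6m)
\]
is central and has order $6$, and it belongs to $w(P)$. Let $\Lambda=\Z[P]/(z^2-z+1)$. Since $\Z[P]$ is free over $\Z[\langle z\rangle]$, the additive group $\Lambda$ is a direct sum of $|P|/6$ copies of $\Z[e^{\pi i/3}]$. Left multiplication on $\Lambda\oplus\Lambda$ has determinant $1$, so it defines a homomorphism $P\to\SL_k(\Z)$ with $k=2|P|/3$. The image $t'$ of $z$ lies in $w(\SL_k(\Z))$ and satisfies $t'-1=t'^2$. Hence $\det(t'-1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
Apply Corollary \ref{cor:level} to $t$, with $k=2$ and $q=|2-\tr t|$.
\end{proof}

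\begin{proof}[Proof of Theorem \ref{thm:fix.w}]
Apply Corollary \ref{cor:level} to $t'$. Here $q=1$, and we can take $n_w=\max\{37,3(k-1)\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:fix.n}}\label{sec:fixed}

\begin{lemma}\label{lem:entry}
Let $n\ge3$, $g\in\SL_n(\Z)$ and $s\in\Z$. Then $e_{1,2}(sg_{1,2})$ is a product of four conjugates of $g^{\pm1}$.
\end{lemma}

\begin{proof}
Let $y$ be the row $(1,0,\ldots,0)$. Since $n\ge3$, there is a primitive column $v$ with $yv=ygv=0$. The commutator
\[
c=[g^{-1},1+gvy]=(1+vyg)(1-gvy)
\]
is a product of two conjugates of $g^{\pm1}$. It satisfies $yc=y$ and $ce_2=e_2+g_{1,2}v$, where $e_2$ is the second standard basis vector. Therefore
\[
[c,1+se_2y]=(1+s\,ce_2\,y)(1-se_2y)=1+sg_{1,2}\,vy,
\]
and this matrix is conjugate to $e_{1,2}(sg_{1,2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fix.n}]
We may assume that $w$ is non-trivial. Let $V$ be the image of the word map on $\SL_n(\Z)$, and let $X=V\cup V^{-1}$. If $M_1,\ldots,M_j$ are pairwise coprime, then $\SL_n(\Z)$ maps onto $\prod_i\SL_n(\Z/M_i\Z)$. Applying this to the arguments of $w$, we obtain:
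\begin{itemize}
\item[$(*)$] for any $g_1,\ldots,g_j\in V$ there is $g\in V$ with $g\equiv g_i\pmod{M_i}$ for all $i$.
\end{itemize}

Let $q$ be the greatest common divisor of the entries $g_{1,2}$, for $g\in V$. The set $V$ is conjugation invariant, and the $(1,2)$ entry of $e_{1,2}(1)ge_{1,2}(-1)$ is $g_{1,2}-g_{2,1}+g_{2,2}-g_{1,1}$. Conjugating also by permutation matrices, we see that every element of $V$ is scalar modulo $q$. By Lemma \ref{lem:values}(1), $V$ contains a non-scalar matrix, so $q\ne0$.

Pick $g\in V$ with $g_{1,2}\ne0$. For each prime $p$ dividing $g_{1,2}$, some element of $V$ has its $(1,2)$ entry divisible by no higher power of $p$ than $q$ is. By $(*)$, a single $g'\in V$ has this property for all these primes. Then $\gcd(g_{1,2},g'_{1,2})=q$, and Lemma \ref{lem:entry} shows that every $q$-transvection lies in $X^8$. An element of $U_n(\Z;q)$ is a product of $n-1$ $q$-transvections, one for each column after the first. So Theorem \ref{thm:generation} gives
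\[
\SL_n(\Z;q)\subseteq X^{8(3(n-1)+34)}=X^{24n+248}.
\]

Write $q=\prod_iM_i$, where the $M_i$ are powers of distinct primes, and let $V_i$ be the image of $V$ in $\SL_n(\Z/M_i\Z)$. The group $(\Z/M_i\Z)^\times$ has a cyclic subgroup of index at most $2$, so the scalar matrices in $\SL_n(\Z/M_i\Z)$ form a group of order at most $2n$. This group contains $V_i$, and therefore $V_i^{2n}=\langle V_i\rangle$. Since $1\in V$, property $(*)$ shows that $V^{2n}$ maps onto $\prod_i\langle V_i\rangle$. The latter is a subgroup of $\SL_n(\Z/q\Z)$ containing the image of $X$. We conclude that
\[
\langle X\rangle\subseteq V^{2n}\SL_n(\Z;q)\subseteq X^{26n+248}.\qedhere
\]
\end{proof}

\end{document}
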